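\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Equipartition of a segment by matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of a theorem of Avvakumov and Karasev: a continuous real function of a segment that vanishes on one-point segments takes equal values on the parts of some partition of $[0,1]$ into any prescribed number of possibly degenerate segments. In place of equivariant topology we use the congruence $(T-I)^p\equiv T^p-I \pmod p$ for an integer matrix $T$ and a prime $p$.
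\end{abstract}

\maketitle

\section{Introduction}

One of the basic questions of fair division is whether a segment can be cut into $m$ consecutive pieces of the same value. The question becomes delicate when the value is neither additive nor of constant sign. Topological methods then typically work only when $m$ is a prime power, see \cite{meunier-zerbib,ak-degree}. Avvakumov and Karasev \cite{ak-segment} answered it for all $m$ by adapting the solution of the Nandakumar and Ramana Rao problem in \cite{aak}. Their theorem, applied in \cite{bogomolnaia-moulin} to fair guarantees under general preferences, is the following.

\begin{theorem}[Avvakumov and Karasev]
\label{theorem:main}
Let $f([a,b])$ be a real function, defined and continuous for $0\le a\le b\le 1$, with $f([a,a])=0$ for every $a$. Then for every positive integer $m$ there are points $0=x_0\le x_1\le\dots\le x_m=1$ such that
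\[
f([x_0,x_1])=f([x_1,x_2])=\dots=f([x_{m-1},x_m]).
\]
\end{theorem}

What is new in this note is the proof. The only earlier proof for all $m$ that we know of is the one in \cite{ak-segment}. It constructs a configuration space with a free action of a cyclic group, checks that this space is a pseudomanifold modulo $p$, and establishes a parametrized Borsuk--Ulam-type statement through equivariant transversality and intersection numbers. We need none of this. We record the sets $\{f\ge \mathrm{const}\}$ on a grid as matrices of zeros and ones, multiply matrices, and take remainders modulo $p$. From topology we use only that a continuous function on a compact set is uniformly continuous and attains its minimum.

The outer scheme of the argument is borrowed from \cite{aak,ak-segment}: the prime factors of $m$ are treated one at a time, and the object handed from one prime to the next is defined without reference to a modulus. Our ladders are discrete substitutes for the nice multivalued functions of those papers, and Lemma~\ref{lemma:step} plays the role of \cite[Lemma~2.3]{ak-segment}. Proving that lemma takes up most of \cite{ak-segment}, whereas Lemma~\ref{lemma:step} comes down to the binomial theorem.

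Several special cases predate \cite{ak-segment}. For $f\ge 0$, Lopez and Reisner \cite{lopez-reisner} derived the theorem from Brouwer's fixed point theorem, extending a result of Urbanik on curves in metric spaces. The cases where $m$ is a prime and a prime power are covered by \cite{meunier-zerbib} and \cite{ak-degree}, respectively. The discrete setting \eqref{equation:lipschitz} in which we work was considered for non-negative functions by B\'ar\'any and Grinberg \cite[Section~4]{barany-grinberg}. They obtain a nearly equal discrete partition by rounding a continuous one, and we go in the opposite direction.

\section{Reduction to a lemma on triangular matrices}

Fix $\varepsilon>0$. By uniform continuity there is a positive integer $N$ such that moving one endpoint of a segment by $1/N$ changes $f$ by at most $\varepsilon$. For integers $0\le a\le b\le N$ put
\[
g(a,b)=\left\lfloor f([a/N,b/N])/\varepsilon\right\rfloor .
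\]
Then $g(a,a)=0$, and for $a<b$
\begin{equation}
\label{equation:lipschitz}
|g(a,b)-g(a,b-1)|\le 1,\qquad |g(a,b)-g(a+1,b)|\le 1.
\end{equation}

Let $\mathcal R$ be the ring of upper triangular integer matrices with rows and columns indexed by $0,\dots,N$. We regard the entry $A(a,b)$, $a\le b$, of $A\in\mathcal R$ as a number attached to the segment $[a,b]$.

\begin{definition}
Let $m\ge 1$ and $y$ be integers. A segment $[a,b]\subseteq[0,N]$ is \emph{$(m,y)$-splittable} if there are integers $a=a_0\le a_1\le\dots\le a_m=b$ such that
\[
|g(a_{i-1},a_i)-y|\le 1,\qquad i=1,\dots,m.
\]
A matrix $A\in\mathcal R$ is \emph{$(m,y)$-supported} if $A(a,b)\ne 0$ only when $[a,b]$ is $(m,y)$-splittable. A $2\times 2$ block matrix with blocks in $\mathcal R$ is $(m,y)$-supported if all its blocks are.
\end{definition}

Our goal is to show that $[0,N]$ is $(m,y)$-splittable for some $y$.

Let $J\in\mathcal R$ have $J(a,b)=1$ for all $a\le b$. Let $D\in\mathcal R$ have $D(a,a)=1$, $D(a,a+1)=-1$, and zeros elsewhere. Then $JD=I$, where $I$ always denotes the identity matrix of the appropriate size. For $A,B\in\mathcal R$ put
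\[
T(A,B)=\begin{pmatrix} AD & A-B\\ 0 & DB\end{pmatrix}.
\]
This is just a table of differences. For an integer $c$, the entries attached to $[a,b]$ in the upper left, upper right, and lower right blocks of $T(A,B)-cI$ are
\begin{equation}
\label{equation:entries}
\begin{array}{llll}
A(a,b)-A(a,b-1),\ & A(a,b)-B(a,b),\ & B(a,b)-B(a+1,b)\ & \text{if } a<b,\\[3pt]
A(a,a)-c, & A(a,a)-B(a,a), & B(a,a)-c & \text{if } a=b.
\end{array}
\end{equation}
All other entries are zero.

\begin{definition}
Put $c_y=1$ for $y<0$ and $c_y=0$ for $y\ge 0$. An \emph{$m$-ladder} is a sequence $(A_y)_{y\in\mathbb Z}$ in $\mathcal R$ such that
\begin{enumerate}
\item[(i)] $A_y=J$ for all sufficiently negative $y$, and $A_y=0$ for all sufficiently large $y$;
\item[(ii)] $T(A_y,A_{y+1})-c_yI$ is $(m,y)$-supported for every $y$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:base}
There exists a $1$-ladder.
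\end{lemma}

\begin{proof}
For $a\le b$, put $A_y(a,b)=1$ if $g(a,b)\ge y$ and $A_y(a,b)=0$ otherwise. Property (i) holds because $g$ is bounded. For (ii), suppose that $[a,b]$ is not $(1,y)$-splittable, that is, $|g(a,b)-y|\ge 2$. We must check that the differences \eqref{equation:entries} vanish for $A=A_y$, $B=A_{y+1}$, $c=c_y$.

If $a<b$, then by \eqref{equation:lipschitz} the numbers $g(a,b)$, $g(a,b-1)$, $g(a+1,b)$ are all at least $y+1$ or all at most $y-1$. So the entries of $A$ and $B$ in the first row of \eqref{equation:entries} are all $1$ or all $0$. If $a=b$, then $g(a,a)=0$ gives $|y|\ge 2$ and $A_y(a,a)=A_{y+1}(a,a)=c_y$.
\end{proof}

\begin{lemma}
\label{lemma:step}
If there exists an $m$-ladder and $p$ is a prime, then there exists an $mp$-ladder.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:main} from Lemma~\ref{lemma:step}]
Start with Lemma~\ref{lemma:base} and apply Lemma~\ref{lemma:step} once for each prime factor of $m$, counted with multiplicity. This gives an $m$-ladder $(A_y)$. By (i), the entry $A_y(0,N)$ is not constant in $y$, so $(A_y-A_{y+1})(0,N)\ne 0$ for some $y$. The matrix $A_y-A_{y+1}$ is a block of the matrix in (ii), hence $[0,N]$ is $(m,y)$-splittable.

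Dividing the cut points by $N$, we get a partition of $[0,1]$ into $m$ segments on each of which the value of $f$ lies in $[(y-1)\varepsilon,(y+2)\varepsilon)$. Thus the non-negative continuous function
\[
\max_i f([x_{i-1},x_i])-\min_i f([x_{i-1},x_i])
\]
takes a value less than $3\varepsilon$ on the compact set $\{0=x_0\le\dots\le x_m=1\}$. Since $\varepsilon$ was arbitrary, its minimum is zero.
\end{proof}

\section{Powers of the block matrices}

We need two observations: multiplication of matrices concatenates partitions, and it preserves the form $T(A,B)$.

\begin{lemma}
\label{lemma:support}
If a block matrix $X$ is $(m,y)$-supported, then $X^k$ is $(mk,y)$-supported for every $k\ge 1$.
\end{lemma}

\begin{proof}
The entry attached to $[a,b]$ in a block of $X^k$ is a sum of products
\[
X_1(a_0,a_1)X_2(a_1,a_2)\cdots X_k(a_{k-1},a_k),\qquad a=a_0\le\dots\le a_k=b,
\]
where each $X_i$ is a block of $X$. If the entry is nonzero, then so is one of the products. For this product every $[a_{i-1},a_i]$ is $(m,y)$-splittable, so $[a,b]$ is $(mk,y)$-splittable.
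\end{proof}

\begin{lemma}
\label{lemma:power}
For $A\in\mathcal R$ and $k\ge 1$ write $A^{(k)}=(AD)^{k-1}A$. Then $0^{(k)}=0$, $J^{(k)}=J$, and for all $A,B\in\mathcal R$
\[
T(A,B)^k=T\big(A^{(k)},B^{(k)}\big).
\]
\end{lemma}

\begin{proof}
The first equality is clear and the second follows from $JD=I$. The third follows by induction on $k$ from
\[
T(A,B)\,T(A',B')=
\begin{pmatrix} ADA'D & AD(A'-B')+(A-B)DB'\\ 0 & DBDB'\end{pmatrix}
=T(ADA',BDB').\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lemma:step}}

Let $(A_y)$ be an $m$-ladder. Define $C_y\in\mathcal R$ by replacing each entry of $A_y^{(p)}$ with its remainder modulo $p$, an integer in $\{0,\dots,p-1\}$. We claim that $(C_y)$ is an $mp$-ladder. Property (i) holds because $J^{(p)}=J$ and $0^{(p)}=0$.

To check (ii), fix $y$. By Lemma~\ref{lemma:power} and the binomial theorem, we have entry by entry
\begin{equation}
\label{equation:congruence}
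T(C_y,C_{y+1})-c_yI\equiv T(A_y,A_{y+1})^p-c_yI\equiv\big(T(A_y,A_{y+1})-c_yI\big)^p \pmod p .
\end{equation}
For the second congruence, note that $c_yI$ commutes with every matrix, $p$ divides $\binom pk$ for $0<k<p$, and $(-c_y)^p\equiv -c_y \pmod p$.

The right-hand side of \eqref{equation:congruence} is $(mp,y)$-supported by Lemma~\ref{lemma:support}. So if $[a,b]$ is not $(mp,y)$-splittable, the entries attached to it on the left-hand side are divisible by $p$. By \eqref{equation:entries}, each of them is a difference of two numbers from $\{0,\dots,p-1\}$, and therefore equals zero. Hence the integer matrix $T(C_y,C_{y+1})-c_yI$ is $(mp,y)$-supported. This proves the lemma, and with it Theorem~\ref{theorem:main}. \qed

\begin{remark}
The primes enter only because $f$ may change sign. If $f\ge 0$, the ladder of Lemma~\ref{lemma:base} has $A_0=J$, so only the levels $y\ge 0$ matter, and there $c_y=0$. Lemmas~\ref{lemma:support} and~\ref{lemma:power} then show directly that $A_y^{(m)}-A_{y+1}^{(m)}$ is $(m,y)$-supported for $y\ge 0$. These matrices add up to $J$, so one of them has a nonzero entry at $(0,N)$.
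\end{remark}

\begin{remark}
The formulas have a standard origin in algebraic topology, although the proof does not rely on it. The matrix $D$ is a discrete derivative, and $A^{(k)}$ is modeled on the cup product formula for an intersection number on a cubical grid. The upper right block in the proof of Lemma~\ref{lemma:power} is the usual rule for composing chain homotopies. The congruence \eqref{equation:congruence} does the job of the cyclic group action in \cite{ak-segment}.
\end{remark}

\end{document}
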